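\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\LL}{{\cal L}}
\newcommand{\FF}{{\cal F}}
\newcommand{\NN}{{\cal N}}
\newcommand{\WW}{{\cal W}}
\newcommand{\Lie}{\pounds}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\half}{\tfrac12}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Ordinary-derivative conformal gravity\\[4pt] in arbitrary even dimension}

\vspace{1cm}
{\bf Abstract}
\end{center}

Interacting conformal gravity in any even dimension $d=2n\geq4$ is formulated with at most two derivatives. The fields are $n$ symmetric tensors, $n-1$ Stueckelberg vectors and $n-2$ Stueckelberg scalars. The Lagrangian and the gauge transformations are given in closed form, and the gauge algebra has field-independent structure constants. Elimination of the additional fields yields the $Q$-curvature action. For $d=6$ the theory is equivalent to that of Metsaev. All parity-even polynomial Lagrangians with these gauge symmetries and second-order field equations are found. They form a space of dimension $n-1$, in which the two-derivative Lagrangian is unique up to normalization. In six dimensions, exactly one combination of the two cubic Weyl invariants is obtained in this way. No combination of them has a two-derivative formulation unless a field with the symmetries of the Weyl tensor is added.

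\section{Introduction}

Conformal gravity in even dimension $d$ has a kinetic term with $d$ derivatives (for a review of the case $d=4$, see Ref.\cite{FT}). Its metric Lagrangians have been written out for $d=6$ \cite{BPB} and $d=8$ \cite{BE,BR}, and their length grows quickly with $d$. Metsaev's ordinary-derivative approach \cite{M07} trades the higher derivatives for auxiliary and Stueckelberg fields, so that all kinetic terms are of Einstein, Maxwell or Klein--Gordon type. For the free spin-2 field this works in every even dimension.

For interacting gravity, such a formulation is known in $d=4$ \cite{KTV,M07} and in $d=6$ \cite{M10}, where it was built by cancelling gauge variations term by term. The analogous problem for the conformal Yang--Mills field has since been solved in all even dimensions \cite{M23}. To our knowledge, the gravitational problem has remained open for $d\geq8$. So has a question raised in Ref.\cite{M10}. The Lagrangian found there gives one of the three Weyl invariants of six dimensions, and it was left undecided whether the other two can be described without new fields.

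We solve both problems. Our results are as follows.

i) For every $d=2n\geq4$ we give a two-derivative Lagrangian of interacting conformal gravity, with the field content of the free theory of Ref.\cite{M07}. The gauge transformations contain at most one derivative and close off shell into a Lie algebra.

ii) We prove that this Lagrangian is equivalent to Branson's $Q$-curvature and compute the normalization.

iii) We classify the Lagrangians that have the same gauge symmetries and second-order field equations. There are exactly $n-1$ independent ones, and only that of item i) has at most two derivatives.

iv) In $d=6$, the cubic invariants cannot be obtained from a two-derivative Lagrangian with the fields of Ref.\cite{M10}, whatever the gauge transformations are. With our gauge transformations, exactly one combination of them can be obtained if only the field equations are required to be of second order.

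The construction takes a gravitational Lagrangian in $d+1$ dimensions, evaluates it off shell on a formal series in the radial coordinate, and extracts the residue. It builds on well-known ideas. The on-shell logarithmic divergence of the AdS action is a conformal gravity action \cite{FG,LT,HS}. The transformation of this term under diffeomorphisms preserving the Fefferman--Graham gauge was studied in Ref.\cite{ISTY}. Fixing the expansion coefficients by extremizing it, and expanding the action around the AdS curvature, are standard tools in anomaly computations, including those for Gauss--Bonnet gravity \cite{NO,Miao,BKP}. Free conformal Lagrangians were derived from formal near-boundary data in Ref.\cite{CG}, and a residue-type map was recently applied to scalar and Maxwell fields on fixed backgrounds in Ref.\cite{DGM}. The new point in our construction is that, with lapse and shift retained and suitably parametrized, the residue is a finite gauge theory with exactly the ordinary-derivative field content.

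The paper is arranged as follows. Sec.~\ref{s2} introduces the fields and the free theory, and Sec.~\ref{s3} presents the interacting theory. The higher-derivative Lagrangian is derived in Sec.~\ref{s4}. Sec.~\ref{s5} contains the classification, Sec.~\ref{s6} treats the cubic invariants in six dimensions, and Sec.~\ref{s7} lists open problems. Notation is collected in Appendix~\ref{aA}. The Lagrangians are derived in Appendix~\ref{aB}, and the classification is proved in Appendix~\ref{aC}.

\section{Free spin-2 conformal field in flat space}\label{s2}

{\bf Field content}. Throughout the paper
\begin{equation}
d=2n\geq 4\,,\qquad \alpha\equiv\frac{1}{n-1}\,.
\end{equation}
We use symmetric traceful tensors $g_{k\,\mu\nu}$, vectors $\beta_k^\mu$ and scalars $\chi_k$, with the following ranges and conformal dimensions:
\begin{equation}\label{fields}
\begin{array}{lll}
g_k\,, \qquad& k=0,\ldots,n-1\,,\qquad & \Delta=2k\,,\\[2pt]
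\beta_k\,, & k=0,\ldots,n-2\,, & \Delta=2k+1\,,\\[2pt]
\chi_k\,, & k=1,\ldots,n-2\,, & \Delta=2k\,.
\end{array}
\end{equation}
This is the field content of Ref.\cite{M07}. The field $g_0$ is the metric, and the others are called additional fields. The gauge parameters are
\begin{equation}\label{params}
\begin{array}{lll}
\xi_k^\mu\,,\qquad & k=0,\ldots,n-1\,,\qquad & \Delta=2k-1\,,\\[2pt]
\sigma_k\,, & k=0,\ldots,n-2\,, & \Delta=2k\,.
\end{array}
\end{equation}
We collect each family into a generating function of a formal variable $\rho$, for example $g=\sum_k\rho^kg_k$ and $\chi=\sum_k\rho^k\chi_k$. The coefficient of $\rho^k$ in $X$ is denoted by $[X]_k$.

{\bf Gauge invariant Lagrangian}. Put $g=\eta+h$. The free Lagrangian is
\begin{align}\label{free}
\LL_{\rm free}=\Big[&-\half h^{\mu\nu}G^{\rm lin}_{\mu\nu}(h)-\rho B^{\mu\nu}B_{\mu\nu}-\frac{d-1}{d-2}\,\partial^\mu\chi\partial_\mu\chi \nonumber\\
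&-4\rho\,\beta_\mu\partial_\nu(w^{\mu\nu}-\eta^{\mu\nu}w^\kappa_\kappa)+\rho\,(w^\mu_\mu w^\nu_\nu-w^{\mu\nu}w_{\mu\nu})\Big]_{n-1}\,,
\end{align}
where $G^{\rm lin}$ is the linearized Einstein tensor and
\begin{equation}
B_{\mu\nu}\equiv\partial_\mu\beta_\nu-\partial_\nu\beta_\mu\,,\qquad
w_{\mu\nu}\equiv\partial_\rho h_{\mu\nu}+(\rho^{-1}\chi-\alpha\partial_\rho\chi)\eta_{\mu\nu}\,.
\end{equation}
The first line of \eqref{free} contains the conventional kinetic terms. Up to a total derivative, \eqref{free} is the quadratic part of the Lagrangian of Sec.~\ref{s3}.

{\bf Gauge transformations}. The linearized transformations are
\begin{align}
\delta^{(0)} h_{k\,\mu\nu}&=\partial_\mu\xi_{k\,\nu}+\partial_\nu\xi_{k\,\mu}+(\alpha k-1)\sigma_k\eta_{\mu\nu}\,,\nonumber\\
\delta^{(0)}\beta_k^\mu&=(k+1)\xi_{k+1}^\mu+\tfrac14\partial^\mu\sigma_k\,,\qquad \delta^{(0)}\chi_k=k\sigma_k\,.\label{lin}
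\end{align}
Thus all the vectors and scalars are Stueckelberg fields.

For $d=6$, the fields of Ref.\cite{M10} are introduced by
\begin{equation}\label{dict}
\begin{gathered}
h_0^{ab}=\phi_{-2}^{ab}\,,\qquad g_1^{ab}=\tfrac18\phi_0^{ab}\,,\qquad g_2^{ab}=\tfrac1{64}\phi_2^{ab}\,,\\
\beta_0^a=-\tfrac18\phi_{-1}^a\,,\qquad \beta_1^a=-\tfrac1{32}\phi_1^a\,,\qquad \chi_1=\tfrac{1}{8}\sqrt{2/5}\,\phi_0\,.
\end{gathered}
\end{equation}
Then $64\LL_{\rm free}$ becomes the free Lagrangian in Sec.~2.2 of that paper.

\section{Interacting conformal gravity}\label{s3}

{\bf Gauge invariant Lagrangian}. We treat the generating function $g_{\mu\nu}$ as a metric depending on the parameter $\rho$. In this section $R$, $\nabla$, $\sqrt g$ and the positions of indices refer to this metric, and everything is expanded in $\rho$ around $g_0$. The Lagrangian is
\begin{equation}\label{L2}
\LL_2=\Big[\sqrt g\,\Big(R-\frac{d-1}{d-2}\,\partial^\mu\chi\partial_\mu\chi+\rho\,e^{-(2+\alpha)\chi}\big(Z^\mu_\mu Z^\nu_\nu-Z^{\mu\nu}Z_{\mu\nu}\big)\Big)\Big]_{n-1}\,,
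\end{equation}
where
\begin{align}
Z_{\mu\nu}&\equiv\partial_\rho g_{\mu\nu}-\nabla_\mu\beta_\nu-\nabla_\nu\beta_\mu+\Big(\frac{e^\chi-1}{\rho}-\alpha D\chi\Big)g_{\mu\nu}\,,\label{Z}\\
D&\equiv\partial_\rho-\beta^\mu\partial_\mu\,.
\end{align}
The subscript of $\LL_2$ indicates that it starts at second order in the fields. Since $\chi=O(\rho)$, the Lagrangian is polynomial in the additional fields. The operator $\partial_\rho$ only rearranges coefficients, so each term has at most two derivatives.

{\bf Gauge transformations}. Let $\Lie_\xi$ be the Lie derivative in $x$ at fixed $\rho$. The transformations are
\begin{align}
\delta g_{\mu\nu}&=\Lie_\xi g_{\mu\nu}+\sigma(\rho\partial_\rho-1)g_{\mu\nu}+\rho(\beta_\mu\partial_\nu\sigma+\beta_\nu\partial_\mu\sigma)+\alpha\rho\,g_{\mu\nu}D\sigma\,,\label{dg}\\
\delta\beta^\mu&=\partial_\rho\xi^\mu+\Lie_\xi\beta^\mu+\sigma(\rho\partial_\rho+1)\beta^\mu+\rho\beta^\mu D\sigma+\tfrac14e^{(2+\alpha)\chi}\partial^\mu\sigma\,,\label{db}\\
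\delta\chi&=\Lie_\xi\chi+\sigma\rho\partial_\rho\chi+\rho D\sigma\,.\label{dc}
\end{align}
Eq.\eqref{dg} is read through order $\rho^{n-1}$, and Eqs.\eqref{db},\eqref{dc} through order $\rho^{n-2}$. In particular $\delta g_0=\Lie_{\xi_0}g_0-\sigma_0g_0$, so $\xi_0$ and $\sigma_0$ generate diffeomorphisms and Weyl transformations.

{\bf Gauge algebra}. We associate with the parameters the vector field
\begin{equation}\label{V}
V=\xi^\mu\partial_\mu+\sigma\rho\partial_\rho\,.
\end{equation}
The commutator $[V,V']$ has the parameters $V\xi'-V'\xi$ and $V\sigma'-V'\sigma$. It follows that the vector fields with $\xi=O(\rho^n)$, $\sigma=O(\rho^{n-1})$ form an ideal. The quotient by this ideal is a Lie algebra whose elements are the parameters \eqref{params}.

\medskip
\noindent{\bf Statement 1}. {\it For every $d=2n\geq4$, the Lagrangian \eqref{L2} is invariant under \eqref{dg}--\eqref{dc} up to a total derivative. These transformations represent the above Lie algebra off shell: $[\delta_V,\delta_{V'}]=\delta_{[V',V]}$.}

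\medskip
The proof is given in Steps 1--3 of Appendix~\ref{aB}.

{\bf Conformal symmetries of the free theory}. The parameters annihilating the flat vacuum act as global symmetries of \eqref{free}. Besides Poincar\'e transformations and dilatations, they include the conformal boosts
\begin{equation}\label{boost}
\xi^\mu=(v\cdot x)x^\mu-\half(x^2+\rho)v^\mu\,,\qquad \sigma=2\,v\cdot x\,,
\end{equation}
where $v$ is constant. Indeed, \eqref{lin} vanishes for these parameters.

\section{Higher-derivative Lagrangian}\label{s4}

Let $Q$ be the $Q$-curvature of $g_0$ \cite{Branson}, normalized to $(d-1)!$ on the unit sphere. The sign $\simeq$ means equality up to a total derivative.

\medskip
\noindent{\bf Statement 2}. {\it The fields $\beta_k$, $\chi_k$ can be gauged away by local transformations. The equations for $g_1,\ldots,g_{n-1}$ then have a unique solution, which is local in $g_0$. On this solution
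\begin{equation}\label{Q}
\LL_2\simeq\frac{(-1)^{n-1}\,2^{3-d}}{\big((n-1)!\big)^2}\,\sqrt{g_0}\,Q\,.
\end{equation}}

We prove the three assertions in turn.

{\bf Stueckelberg gauge}. The fields $\beta_0,\chi_1,\beta_1,\ldots,\beta_{n-2}$ have dimensions $1,2,\ldots,d-3$, and so do the parameters $\xi_1,\sigma_1,\xi_2,\ldots,\xi_{n-1}$. A parameter of dimension $s\geq1$ does not act on fields of dimension less than $s$. It shifts the Stueckelberg field of dimension $s$ by a nonzero multiple of itself. Its finite transformation is polynomial, because each application lowers the total dimension carried by the fields and their derivatives.

We can therefore remove the Stueckelberg fields one by one, in order of increasing dimension. For the same reason, the Noether identities express their equations of motion through those of the $g_k$, so no equation is lost. In the gauge $\beta=\chi=0$,
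\begin{equation}\label{gf}
\LL_2=[\sqrt g\,R]_{n-1}+\sqrt{g_0}\,U\,,\qquad
\sqrt{g_0}\,U\equiv\Big[\sqrt g\,\Big(\big({\rm tr}\,g^{-1}\partial_\rho g\big)^2-{\rm tr}\big(g^{-1}\partial_\rho g\big)^2\Big)\Big]_{n-2}\,.
\end{equation}

{\bf Auxiliary fields}. For $1\leq k\leq n-1$, the Euler--Lagrange expression of $g_{n-k}$ has dimension $2k$. Hence it contains no $g_l$ with $l>k$, and it contains $g_k$ only in a linear term without derivatives. This term comes from the quadratic part of $U$. Using angular brackets for traces with respect to $g_0$, we obtain the equations
\begin{equation}\label{aux}
2k(n-k)\big(g_0\tr{g_k}-g_k\big)_{\mu\nu}+(\text{terms built from }g_0,\ldots,g_{k-1})=0\,.
\end{equation}
The map $g_k\mapsto g_0\tr{g_k}-g_k$ is invertible, so \eqref{aux} determines $g_1,\ldots,g_{n-1}$ successively. For $k=1$ the omitted term is minus the Einstein tensor. This gives $g_1=-P$, where $P$ is the Schouten tensor.

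The resulting action for $g_0$ is Weyl invariant. For a given $\sigma_0$, the conditions $\delta\beta=\delta\chi=0$ fix $\xi_1,\sigma_1,\xi_2,\ldots$ successively, and one obtains the transformations of Ref.\cite{ISTY}. They leave the gauge-fixed action invariant. The variations of the $g_k$ with $k\geq1$ drop out on the solution of \eqref{aux}.

{\bf Identification with the $Q$-curvature}. Consider the metric $G=d\rho^2/4\rho^2+g/\rho$ in $d+1$ dimensions. We use two known results. First, for any $g_0$ there is a series $g$, with coefficients local in $g_0$, such that \cite{FG}
\begin{equation}\label{FGeq}
R^\mu_\nu(G)+d\,\delta^\mu_\nu=O(\rho^n)\,,\qquad R(G)+d(d+1)=O(\rho^{n+1})\,.
\end{equation}
Second, for this series \cite{GZ,GJ},
\begin{equation}\label{vol}
[\sqrt g\,]_n\simeq\frac{(-1)^n2^{1-d}}{n!\,(n-1)!}\sqrt{g_0}\,Q\,.
\end{equation}
These are local identities and hold in any signature.

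By \eqref{res}, in the present gauge
\begin{equation}
\LL_2\simeq\big[\sqrt g\,\big(R(G)+d(d-1)\big)\big]_n\,.
\end{equation}
The variation of this expression with respect to $g_j$ is the coefficient of $\rho^{n-j}$ in $\sqrt g$ times the tangential Einstein equations. For $j\geq1$ it vanishes by \eqref{FGeq}. So the Fefferman--Graham coefficients are the unique solution of \eqref{aux}. On this solution $\LL_2\simeq-2d\,[\sqrt g\,]_n$, and \eqref{vol} gives \eqref{Q}. This proves Statement 2.

\medskip
We add three remarks.

\noindent{\bf i}) The remaining field equation is the vanishing of the Fefferman--Graham obstruction tensor, which is proportional to the metric variation of $\int Q$ \cite{GH}.

\noindent{\bf ii}) For $d=6$, the potential in \eqref{gf} is
\begin{equation}
U=4\big(\tr{g_1}\tr{g_2}-\tr{g_1g_2}\big)+2\tr{g_1^3}-\tfrac52\tr{g_1}\tr{g_1^2}+\half\tr{g_1}^3\,.
\end{equation}
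After the substitution \eqref{dict}, $64U$ reproduces the mass-like term and the cubic potential of Ref.\cite{M10}, with its coefficients $\frac14$, $-\frac5{16}$, $\frac1{16}$. The term $64[\sqrt gR]_2$ gives the remaining terms of the gauge-fixed Lagrangian in Sec.~4 of that paper. The two theories thus coincide in the Stueckelberg gauge.

\noindent{\bf iii}) In the first new case, $d=8$, the potential is quartic:
\begin{align}
U={}&6\big(\tr{g_1}\tr{g_3}-\tr{g_1g_3}\big)+4\big(\tr{g_2}^2-\tr{g_2^2}\big)\nonumber\\
&+10\tr{g_1^2g_2}-8\tr{g_1}\tr{g_1g_2}-\tfrac92\tr{g_1^2}\tr{g_2}+\tfrac52\tr{g_1}^2\tr{g_2}\nonumber\\
&-3\tr{g_1^4}+3\tr{g_1}\tr{g_1^3}+\tfrac54\tr{g_1^2}^2-\tfrac{11}8\tr{g_1}^2\tr{g_1^2}+\tfrac18\tr{g_1}^4\,.
\end{align}

\section{Lagrangians with second-order field equations}\label{s5}

A Lagrangian with more than two derivatives may still have field equations of second order. We now find all such Lagrangians for our gauge symmetries.

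{\bf Lovelock-type Lagrangians}. We combine the fields into the $(d+1)$-dimensional metric
\begin{equation}\label{G}
G=e^{2\chi}\frac{d\rho^2}{4\rho^2}+\frac{e^{-\alpha\chi}}{\rho}\,g_{\mu\nu}(dx^\mu+\beta^\mu d\rho)(dx^\nu+\beta^\nu d\rho)
\end{equation}
and introduce its AdS curvature
\begin{equation}\label{F}
F^{AB}{}_{CD}=R^{AB}{}_{CD}(G)+\delta^A_C\delta^B_D-\delta^A_D\delta^B_C\,.
\end{equation}
With the Lovelock polynomials $\Lambda_k$ defined in \eqref{Lam}, we put
\begin{equation}\label{Lk}
\LL_k=\big[e^{-\alpha\chi}\sqrt g\,\Lambda_k(F)\big]_n\,,\qquad k=3,\ldots,n\,.
\end{equation}
The components of $F$ are listed in \eqref{GCR}. The Lagrangian $\LL_k$ starts at order $k$ in the fields. The last one is particularly simple:
\begin{equation}\label{Ln}
\LL_n=\sqrt{g_0}\,\Lambda_n(\FF)\,,\qquad \FF\equiv{\rm Riem}(g_0)+g_0\wedge[Z]_0\,,\qquad n\geq3\,.
\end{equation}

{\bf Classification}. We call a Lagrangian {\it admissible} if it has the following two properties.

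\noindent{\bf a}) It is $\sqrt{g_0}$ times a linear combination of complete contractions of dimension $d$. The contractions are built from the Riemann tensor of $g_0$, the additional fields, and their covariant derivatives with respect to $g_0$. The Levi-Civita tensor is not used.

\noindent{\bf b}) It is invariant under \eqref{dg}--\eqref{dc} up to a total derivative.

We call a Lagrangian {\it trivial} if all its Euler--Lagrange expressions vanish identically. The Euler density of $g_0$ is an example.

\medskip
\noindent{\bf Statement 3}. {\it The Lagrangians $\LL_2,\ldots,\LL_n$ are admissible and linearly independent modulo trivial ones. Their field equations contain at most second derivatives of the fields. Conversely, every admissible Lagrangian with this property equals
\begin{equation}\label{gen}
a_2\LL_2+a_3\LL_3+\ldots+a_n\LL_n
\end{equation}
plus a trivial one, with constant $a_k$. If it has at most two derivatives in each term, then $a_3=\ldots=a_n=0$.}

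\medskip
The direct part is proved in Step 4 of Appendix~\ref{aB}, and the converse in Appendix~\ref{aC}.

The Lagrangians $\LL_k$ with $k\geq3$ have no quadratic part, so they do not affect the linear term in \eqref{aux}. The gauge fixing and the elimination of auxiliary fields in Sec.~\ref{s4} therefore apply to \eqref{gen} whenever $a_2\neq0$. Each such Lagrangian is equivalent to a local Weyl invariant action for $g_0$.

\section{Cubic invariants of $6d$ conformal gravity}\label{s6}

Let $d=6$, and let $C$ be the Weyl tensor of $g_0$. Modulo trivial terms, the parity-even Weyl invariant Lagrangians are spanned by one invariant with a quadratic part and two cubic contractions of $C$ \cite{BPB}. We write the general one as
\begin{equation}\label{6d}
\sqrt{g_0}\,\big(c_0Q+c_1\Lambda_3(C)+c_2I(C)\big)\,,\qquad I(C)\equiv C^{\mu\nu}{}_{\kappa\lambda}C^{\kappa\lambda}{}_{\tau\omega}C^{\tau\omega}{}_{\mu\nu}\,.
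\end{equation}
The independence of the last two terms is confirmed by \eqref{test} below.

{\bf Second-order equations}. The Lagrangian $\LL_3$ is given by \eqref{Ln}. The tensor $\FF$ there is the counterpart of the curvature ${\bf R}_{\rm scal}$ of Ref.\cite{M10}. Since $\LL_3$ does not contain $g_2$, the equation for $g_2$ still gives $g_1=-P$ in the Stueckelberg gauge, and then $\FF=C$. For $a_2\neq0$ we find
\begin{equation}
a_2\LL_2+a_3\LL_3\ \longrightarrow\ \sqrt{g_0}\,\Big(\frac{a_2}{32}\,Q+a_3\Lambda_3(C)\Big)\,.
\end{equation}
By Statement 3, a theory \eqref{6d} with $c_0\neq0$ comes from an admissible Lagrangian with second-order equations if and only if $c_2=0$.

{\bf Two-derivative Lagrangians}. We now drop all assumptions on the gauge transformations. Consider a generally covariant, parity-even Lagrangian of dimension 6 for $g_0$ and finitely many tensor fields $\Psi$ with $0<\Delta_\Psi<6$. Let it be polynomial in the curvature, the $\Psi$ and their covariant derivatives, with at most two derivatives in each term. We say that it is a formulation of \eqref{6d} if \eqref{6d} results from two operations. The Stueckelberg fields are set to zero, and the remaining $\Psi$ are replaced by the unique solution of their own equations of motion.

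\medskip
\noindent{\bf Statement 4}. {\it If $(c_1,c_2)\neq(0,0)$, every such formulation contains a field of dimension 4 with a component in the Lorentz representation of the Weyl tensor. In particular, none exists with the field content of Ref.\cite{M10}. Adding two fields in this representation suffices for all $c_0\neq0$, $c_1$, $c_2$.}

\medskip
Suppose that there is no such field. Every term of the Lagrangian contains some $\Psi$, since the metric alone would need six derivatives. Up to total derivatives, a term linear in $\Psi$ is a contraction of a field of dimension 4 with the Riemann tensor. By assumption it involves only the Ricci tensor. Hence any Ricci-flat metric with $\Psi=0$ solves all the field equations, and so it is a critical point of \eqref{6d}.

The same argument applies to $\LL_2$, so Ricci-flat metrics are critical for $Q$. It remains to show that they are not all critical for $c_1\Lambda_3+c_2I$. The corresponding fact for the larger class of Einstein metrics is known \cite{LPP,BR}. We check the Ricci-flat version directly.

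Take the metric $ds_4^2+(1+2\varphi)(dy_1^2+dy_2^2)$, where $ds_4^2$ is Ricci-flat and $\varphi$ is an infinitesimal function on the four-dimensional factor. With $i,j$ labelling this factor,
\begin{equation}
\delta R_{ij}=-2\nabla_i\nabla_j\varphi\,,\qquad \delta R^{y_1}_{y_1}=\delta R^{y_2}_{y_2}=-\Box\varphi\,,\qquad\delta R=-4\Box\varphi\,.
\end{equation}
It follows that $\delta P^i_i=-\frac1{10}\Box\varphi$ and $\delta C^{y_1y_2}{}_{y_1y_2}=\frac3{10}\Box\varphi$. Put $C^2=C^{ijkl}C_{ijkl}$ and recall the four-dimensional identity $C^{iklm}C_{jklm}=\frac14\delta^i_jC^2$. On the background $\Lambda_3=0$, and
\begin{equation}
\delta\Lambda_3=6\,C^2\,\delta C^{y_1y_2}{}_{y_1y_2}=\tfrac95C^2\Box\varphi\,,\qquad
\delta I=-3\,C^2\,\delta P^i_i=\tfrac3{10}C^2\Box\varphi\,.
\end{equation}
Including the variation of the volume element, we see that stationarity requires
\begin{equation}\label{test}
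2c_2I+\tfrac3{10}(6c_1+c_2)\,\Box C^2=0\,.
\end{equation}
For the Schwarzschild metric of mass $M$,
\begin{equation}
I=\frac{96M^3}{r^9}\,,\qquad C^2=\frac{48M^2}{r^6}\,,\qquad \Box C^2=48M^2\Big(\frac{30}{r^8}-\frac{72M}{r^9}\Big)\,.
\end{equation}
The $r^{-8}$ term of \eqref{test} gives $6c_1+c_2=0$, and the $r^{-9}$ term then gives $c_2=0$. This proves the necessity.

Sufficiency follows from the usual Lagrange multiplier device. Introduce fields $W$ and $\widetilde W$ with the symmetries of the Weyl tensor and with dimensions 2 and 4. Let them transform covariantly under $\xi_0$, $\sigma_0$ and be inert under the other parameters. The Lagrangian
\begin{equation}
32c_0\LL_2+\sqrt{g_0}\,\big(\widetilde W\cdot(C-W)+c_1\Lambda_3(W)+c_2I(W)\big)
\end{equation}
is gauge invariant, has two derivatives, and reduces to \eqref{6d}.

\section{Conclusions}\label{s7}

We have constructed ordinary-derivative interacting conformal gravity in all even dimensions and determined all its admissible extensions with second-order equations. Several problems remain.

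i) Statement 3 holds for the fixed transformations \eqref{dg}--\eqref{dc}. We have not classified deformations of the transformations themselves, nor parity-odd Lagrangians.

ii) Our equivalence results are classical. The Lagrangian \eqref{L2} may allow one-loop divergences to be computed by second-order heat kernel methods, as proposed for $d=6$ in Ref.\cite{M10}.

iii) The residue can also be taken in gauged supergravity. Minimal conformal supergravity in six dimensions has two invariants \cite{BKNT}, and it is natural to ask whether both can be given second-order equations in this way.

\appendix

\section{Notation}\label{aA}

The signature is mostly plus, and $\sqrt g=|\det g|^{1/2}$. Greek indices take $d$ values, and $A=(\mu,\rho)$. The letter $\rho$ is never a summation index. The curvature of a sphere is positive, and $R_{\mu\nu}=R^\kappa{}_{\mu\kappa\nu}$. A derivative has dimension 1. The Riemann tensor counts as two derivatives.

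For symmetric tensors $a$, $b$,
\begin{equation}
(a\wedge b)_{\mu\nu\kappa\lambda}=a_{\mu\kappa}b_{\nu\lambda}-a_{\nu\kappa}b_{\mu\lambda}+a_{\nu\lambda}b_{\mu\kappa}-a_{\mu\lambda}b_{\nu\kappa}\,.
\end{equation}
The Schouten and Weyl tensors are defined by ${\rm Riem}(g_0)=C+g_0\wedge P$, with $C$ traceless.

For a curvature tensor $S$ in any dimension, the Lovelock scalar and tensor are
\begin{align}
\Lambda_k(S)&=2^{-k}\,\delta^{A_1\ldots A_{2k}}_{B_1\ldots B_{2k}}S^{B_1B_2}{}_{A_1A_2}\cdots S^{B_{2k-1}B_{2k}}{}_{A_{2k-1}A_{2k}}\,,\label{Lam}\\
H_k(S)^A_B&=-2^{-k-1}\,\delta^{AA_1\ldots A_{2k}}_{BB_1\ldots B_{2k}}S^{B_1B_2}{}_{A_1A_2}\cdots S^{B_{2k-1}B_{2k}}{}_{A_{2k-1}A_{2k}}\,,
\end{align}
where the generalized delta is a determinant of Kronecker symbols. We abbreviate $H_k({\rm Riem}(g_0))$ to $H_k(g_0)$. In $d=2n$ dimensions this tensor is not identically zero for $k<n$, and it vanishes for $k=n$.

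Lovelock's theorem \cite{Lov} states that any symmetric, divergence-free tensor built covariantly from $g_0$ and its first two derivatives is a linear combination of the $H_k(g_0)$.

\section{Derivation of the gauge invariant Lagrangians}\label{aB}

We first let $g$, $\beta$, $\chi$, $\xi$, $\sigma$ be infinite formal power series, with $\chi_0=0$. We then show that the coefficients not listed in \eqref{fields}, \eqref{params} drop out.

{\bf Step 1. The residue}. The metric \eqref{G} has shift $\beta^\mu$, and its lapse, induced metric and volume element are
\begin{equation}
\NN=\frac{e^\chi}{2\rho}\,,\qquad \gamma=\frac{e^{-\alpha\chi}}{\rho}\,g\,,\qquad \sqrt G=\half\rho^{-n-1}e^{-\alpha\chi}\sqrt g\,.
\end{equation}
Here we used $n\alpha=1+\alpha$. Because $d$ is even, $\sqrt G$ is a Laurent series. Denoting the coefficient of $\rho^{-1}$ by $\Res$, we have
\begin{equation}
2\Res\big(\sqrt G\,X\big)=\big[e^{-\alpha\chi}\sqrt g\,X\big]_n\,.
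\end{equation}
The residue of a $\rho$-derivative vanishes, so $\Res\partial_AJ^A\simeq0$ for any Laurent series $J^A$. Let $X$ be a scalar built from the curvature of $G$. Under $\delta G=\Lie_VG$ we have $\delta(\sqrt GX)=\partial_A(V^A\sqrt GX)$. Therefore $\Res(\sqrt GX)$ is invariant up to a total derivative.

{\bf Step 2. Gauge transformations}. We have $G_{\mu\nu}=\gamma_{\mu\nu}$, $G^{\rho\rho}=\NN^{-2}$ and $G^{\rho\mu}=-\NN^{-2}\beta^\mu$. The Lie derivatives of these components along $V=\xi^\mu\partial_\mu+\epsilon\partial_\rho$ give
\begin{align}
\delta\gamma_{\mu\nu}&=\Lie_\xi\gamma_{\mu\nu}+\epsilon\partial_\rho\gamma_{\mu\nu}+\beta^\kappa(\gamma_{\mu\kappa}\partial_\nu\epsilon+\gamma_{\nu\kappa}\partial_\mu\epsilon)\,,\qquad
\delta\NN=V\NN+\NN D\epsilon\,,\nonumber\\
\delta\beta^\mu&=V\beta^\mu+D\xi^\mu+\beta^\mu D\epsilon+\NN^2\gamma^{\mu\nu}\partial_\nu\epsilon\,.
\end{align}
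Setting $\epsilon=\rho\sigma$, we obtain \eqref{dg}--\eqref{dc}. Being Lie derivatives, these transformations obey $[\delta_V,\delta_{V'}]=\delta_{[V',V]}$.

The variation of a field of dimension $\Delta$ contains only fields and parameters of dimension at most $\Delta$. The only ones of dimension at most $d-2$ that are missing from \eqref{fields}, \eqref{params} are $\chi_{n-1}$ and $\sigma_{n-1}$. They could appear only in $\delta g_{n-1}$. But \eqref{dg} does not contain $\chi$, and the coefficient of $\sigma_{n-1}g_0$ in $\delta g_{n-1}$ is $\alpha(n-1)-1=0$. So the fields \eqref{fields} transform among themselves, and the ideal of Sec.~\ref{s3} acts trivially on them.

{\bf Step 3. The two-derivative Lagrangian}. The extrinsic curvature of the surfaces of constant $\rho$ is
\begin{equation}
K^\mu_\nu=\frac1{2\NN}\gamma^{\mu\kappa}(\partial_\rho-\Lie_\beta)\gamma_{\kappa\nu}=-\delta^\mu_\nu+Y^\mu_\nu\,,\qquad Y^\mu_\nu\equiv\rho\,e^{-\chi}g^{\mu\kappa}Z_{\kappa\nu}\,.
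\end{equation}
Up to a $(d+1)$-dimensional divergence, $R(G)=R(\gamma)+K^2-K^\mu_\nu K^\nu_\mu$, where $K=K^\mu_\mu$. Moreover,
\begin{equation}
K^2-K^\mu_\nu K^\nu_\mu+d(d-1)=Y^\mu_\mu Y^\nu_\nu-Y^\mu_\nu Y^\nu_\mu-2(d-1)K\,.
\end{equation}
The last term is also a divergence, because $K$ is the divergence of the unit normal $\NN^{-1}D$. Finally, the conformal transformation law of the scalar curvature gives
\begin{equation}
e^{-\alpha\chi}R(\gamma)=\rho\Big(R+(d-1)\alpha\nabla^2\chi-\frac{d-1}{d-2}\,\partial^\mu\chi\partial_\mu\chi\Big)\,.
\end{equation}
Combining these relations, we find
\begin{equation}\label{res}
2\Res\Big(\sqrt G\,\big(R(G)+d(d-1)\big)\Big)\simeq\LL_2\,,
\end{equation}
with $\LL_2$ given by \eqref{L2} for infinite series.

By counting orders in \eqref{L2}, the only coefficient outside \eqref{fields} that could contribute is $\chi_{n-1}$, through $[Z]_{n-2}$. There it is multiplied by $1-\alpha(n-1)=0$. Together with Steps 1 and 2, this proves Statement 1.

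{\bf Step 4. The Lagrangians $\LL_k$}. Let $\perp$ denote the unit normal. In the next formula, indices and covariant derivatives refer to $\gamma$. The Gauss, Codazzi and Ricci equations read
\begin{align}
F_{\mu\nu\kappa\lambda}&=\big({\rm Riem}(\gamma)+\gamma\wedge Y-\half Y\wedge Y\big)_{\mu\nu\kappa\lambda}\,,\nonumber\\
F_{\mu\nu\kappa\perp}&=\nabla_\mu Y_{\nu\kappa}-\nabla_\nu Y_{\mu\kappa}\,,\label{GCR}\\
F^\mu{}_{\perp\nu\perp}&=-\NN^{-1}(\partial_\rho-\Lie_\beta)Y^\mu_\nu+2Y^\mu_\nu-Y^\mu_\kappa Y^\kappa_\nu-\NN^{-1}\nabla^\mu\nabla_\nu\NN\,.\nonumber
\end{align}
In a $G$-orthonormal frame, these components are $\rho\FF+O(\rho^2)$, $O(\rho^{3/2})$ and $O(\rho^2)$ respectively. The coefficient of $\rho^{s/2}$ has dimension $s$. This gives \eqref{Ln}. It also shows that $\LL_k$ contains only fields of dimension at most $d-2k+2$, all of which belong to \eqref{fields}. By Steps 1 and 2, $\LL_k$ is admissible.

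In terms of the vielbein, $\sqrt G\Lambda_k(F)$ is the form $\varepsilon F^ke^{d+1-2k}/(d+1-2k)!$, with $F^{AB}=R^{AB}+e^Ae^B$. Both $F$ and $e$ are covariantly closed, so the variation of the spin connection gives an exact form. Varying the vielbein, and treating \eqref{res} in the same way, we get
\begin{gather}
\delta\LL_k\simeq-2\Res\big(\sqrt G\,{\cal E}_k^{AB}\delta G_{AB}\big)\,,\label{var}\\
{\cal E}_2=H_1(F)\,,\qquad {\cal E}_k=2k(d-2k+2)H_{k-1}(F)+H_k(F)\quad(k\geq3)\,.\nonumber
\end{gather}
The tensors ${\cal E}_k$ contain at most second derivatives, and $\delta G$ is algebraic in the variations of the fields. Hence the field equations are of second order.

Let $E(\psi)$ be the Euler--Lagrange expression of a field $\psi$. We write $|_0$ for setting all the additional fields to zero. In that case $F^{\mu\nu}{}_{\kappa\lambda}=\rho R^{\mu\nu}{}_{\kappa\lambda}(g_0)$, and the other components of $F$ vanish. For the Lagrangian $\LL_k$, $2\leq k\leq n$, Eq.\eqref{var} then gives
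\begin{equation}\label{top}
E(g_{n-k+1})\big|_0=-b_k\sqrt{g_0}\,H_{k-1}(g_0)\neq0\,,
\end{equation}
where $b_2=1$ and $b_k=2k(d-2k+2)$ for $k\geq3$. Since $\LL_k$ contains no field of dimension higher than that of $g_{n-k+1}$, the $\LL_k$ are independent modulo trivial Lagrangians.

\section{Proof of the classification}\label{aC}

Let $\LL$ be a nontrivial admissible Lagrangian with second-order equations. Let $\Delta_*$ be the largest dimension of a field $\psi$ with $E(\psi)\neq0$. We lower $\Delta_*$ by subtracting the $\LL_k$. The main tool is the following lemma, proved in Steps 4--6.

\medskip
\noindent{\bf Lemma}. {\it Let $T^{\mu\nu}$ be a symmetric tensor density of dimension $2m$, $1\leq m\leq n-1$, built from the fields as in item a) of Sec.~\ref{s5}. Suppose that $T$ contains at most second derivatives of the fields, and that under all gauge transformations
\begin{equation}\label{cov}
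\delta T=\Lie_{\xi_0}T+{\rm const}\cdot\sigma_0T\,.
\end{equation}
If $T|_0=0$, then $T=0$.}

\medskip
{\bf Step 1. The highest field}. We claim that $\Delta_*=2j$ with $1\leq j\leq n-1$, and that $E(g_j)\neq0$.

If $\Delta_*=0$, then $\LL\simeq\LL|_0$. The expression $E(g_0)$ is then divergence-free, of second order and of dimension $d$. By Lovelock's theorem it is proportional to $H_n(g_0)=0$, a contradiction.

If $\Delta_*=2k-1$, the parameter $\xi_k$ acts on fields of dimension at most $\Delta_*$ only by $\delta\beta_{k-1}=k\xi_k$. Its Noether identity is $E(\beta_{k-1})=0$, again a contradiction.

So $\Delta_*=2j\geq2$. For $j=n-1$, the only field of this dimension is $g_j$. For $j\leq n-2$, the Noether identity of $\sigma_j$ is
\begin{equation}
jE(\chi_j)=(1-\alpha j)\,g_{0\,\mu\nu}E(g_j)^{\mu\nu}\,.
\end{equation}
In both cases $E(g_j)\neq0$.

{\bf Step 2. The highest field equation}. Put $T=E(g_j)$ and $m=n-j$, so that $T$ has dimension $2m$. Under a symmetry, the Euler--Lagrange expressions transform as
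\begin{equation}
\delta E(\psi)=-\sum_{\psi'}\Big(\frac{\partial\,\delta\psi'}{\partial\psi}\Big)^{\!\dagger}E(\psi')\,,
\end{equation}
where the dagger denotes the formal adjoint of the linearization. Only fields $\psi'$ of dimension at most $2j$ contribute. Among their variations, $g_j$ occurs only in $\delta g_j$, through $\Lie_{\xi_0}g_j+(j-1)\sigma_0g_j$. Hence $T$ obeys \eqref{cov}.

On the same fields, $\xi_j$ acts by $\delta g_j=\Lie_{\xi_j}g_0$ and $\delta\beta_{j-1}=j\xi_j$. Its Noether identity is
\begin{equation}
2\nabla^\nu T_{\mu\nu}=jE(\beta_{j-1})_\mu\,,
\end{equation}
where $\nabla$ refers to $g_0$. So the divergence of $T|_0$ is of second order, and is therefore a polynomial in the Riemann tensor. It has odd dimension, so it vanishes. Lovelock's theorem gives
\begin{equation}\label{T0}
T|_0=c\sqrt{g_0}\,H_m(g_0)\,.
\end{equation}
By the Lemma, $c\neq0$.

{\bf Step 3. Induction}. Consider $\LL'=\LL+(c/b_{m+1})\LL_{m+1}$. Its Euler--Lagrange expressions vanish for all fields of dimension greater than $2j$, so its $E(g_j)$ also obeys \eqref{cov}. By \eqref{top} and \eqref{T0}, $E(g_j)|_0=0$ for $\LL'$, and the Lemma gives $E(g_j)=0$. By Step 1, $\LL'$ is trivial or has a smaller $\Delta_*$. After at most $n-1$ subtractions we arrive at \eqref{gen}.

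Now let $\LL$ have at most two derivatives in each term. The same is then true of $\LL-a_2\LL_2$ and of its field equations. If this difference were nontrivial, it would have $m\geq2$. Its expression \eqref{T0} would contain $2m\geq4$ derivatives, which is impossible. It remains to prove the Lemma.

{\bf Step 4. Conformal boosts restrict the variables}. Suppose that $T\neq0$. We work with infinite series, as in Appendix~\ref{aB}, and expand $T$ in powers of $h=g-\eta$, $\beta$, $\chi$. Let $t$ be the lowest nonzero term and $p\geq1$ its degree. Write $\delta=\delta^{(0)}+\delta^{(1)}+\ldots$ according to the degree in the fields.

Eq.\eqref{cov} gives $\delta^{(0)}t=0$ for all parameters. For the parameters \eqref{boost} we have $\delta^{(0)}=0$, and $\xi_0$, $\partial\xi_0$, $\sigma_0$ vanish at $x=0$. Hence
\begin{equation}
{\cal K}_v\,t=0\,,
\end{equation}
where ${\cal K}_v$ is the action of $\delta^{(1)}$ on the fields and their derivatives at $x=0$. Explicitly,
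\begin{align}
\delta^{(1)}h_{\mu\nu}&=\Lie_\xi h_{\mu\nu}+\sigma(\rho\partial_\rho-1)h_{\mu\nu}+2\rho(\beta_\mu v_\nu+\beta_\nu v_\mu-\alpha\,\eta_{\mu\nu}\beta\cdot v)\,,\nonumber\\
\delta^{(1)}\beta^\mu&=\Lie_\xi\beta^\mu+\sigma(\rho\partial_\rho+1)\beta^\mu+\half\big((2+\alpha)\chi v^\mu-h^{\mu\nu}v_\nu\big)\,,\label{d1}\\
\delta^{(1)}\chi&=\Lie_\xi\chi+\sigma\rho\partial_\rho\chi-2\rho\,\beta\cdot v\,.\nonumber
\end{align}

Assign level $l$ to $h_l$, $\beta_l$ and $\chi_{l+1}$, and denote any of them by $\psi_{(l)}$. We say that the variable $\partial^s\psi_{(l)}$ has order $s$ and height $s+l$. From \eqref{d1},
\begin{equation}\label{Kv}
{\cal K}_v\,\partial^s\psi_{(l)}=-\half(v\cdot\partial)\,\partial^s\psi_{(l-1)}+(\text{variables of order}\leq s\text{ and level}\leq l)\,,
\end{equation}
where the first term is absent for $l=0$.

We claim that $t$ contains only variables of height at most 2. Suppose that the maximal height in $t$ is at least 3. Among the variables of this height in $t$, let $\partial^s\psi_{(l)}$ have maximal order. Since $s\leq2$, we have $l\geq1$. By maximality, the variables $\partial^{s+1}\psi_{(l-1)}$ do not occur in $t$, and they arise in ${\cal K}_vt$ only from the first term of \eqref{Kv}. Their coefficient is proportional to the symmetrized product of $v$ with $\partial t/\partial(\partial^s\psi_{(l)})$. A symmetrized product of nonzero tensors is nonzero, which contradicts ${\cal K}_vt=0$.

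{\bf Step 5. Linearized gauge invariance}. Since $\delta^{(0)}t=0$, we may evaluate $t$ in the gauge $\beta=\chi=0$. By Step 4, it then depends only on $h_0$, $\partial h_0$, $\partial^2h_0$, $h_1$, $\partial h_1$ and $h_2$. The residual transformations in \eqref{lin} are
\begin{equation}
\delta h_{0\,\mu\nu}=\partial_\mu\xi_{0\,\nu}+\partial_\nu\xi_{0\,\mu}-\sigma_0\eta_{\mu\nu}\,,\qquad
\delta h_{1\,\mu\nu}=-\half\partial_\mu\partial_\nu\sigma_0\,,\qquad\delta h_2=0\,.
\end{equation}
The parameter $\xi_0$ removes all dependence on $h_0$ except through the linearized Riemann tensor. The parameter $\sigma_0$ removes $h_1$ and the totally symmetric part of $\partial h_1$. So $t$ is a polynomial in
\begin{equation}\label{f}
\begin{gathered}
f_{\mu\nu\kappa\lambda}=\big({\rm Riem}^{\rm lin}(h_0)+\eta\wedge h_1\big)_{\mu\nu\kappa\lambda}\,,\\
f_{\mu\nu\kappa\rho}=\half(\partial_\mu h_{1\,\nu\kappa}-\partial_\nu h_{1\,\mu\kappa})\,,\qquad f_{\mu\rho\nu\rho}=-h_{2\,\mu\nu}\,.
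\end{gathered}
\end{equation}
These are the components of an arbitrary algebraic curvature tensor in $d+1$ dimensions. By \eqref{GCR},
\begin{equation}
f_{ABCD}=\rho F^{\rm lin}_{ABCD}\big|_{\rho=0}\,.
\end{equation}
The tensor $F$ vanishes on the vacuum, so $F^{\rm lin}$ is invariant under $\delta^{(0)}$. Therefore $t$ is the same polynomial in $f$ in any gauge.

Under the boost \eqref{boost}, $F^{\rm lin}$ transforms by the Lie derivative along the vector field \eqref{V}. At $x=0$, $\rho=0$ both $V$ and $\sigma$ vanish, and the only nonzero first derivative of $V$ is $\partial_\rho V^\mu=-\half v^\mu$. Exponentiating ${\cal K}_v$, we conclude that $t$ is invariant under the substitution
\begin{equation}\label{shear}
e_\rho\to e_\rho+v
\end{equation}
in the arguments of $f$. Here $e_\rho$ is the basis vector in the $\rho$ direction and $v$ is any $d$-dimensional vector.

{\bf Step 6. The algebraic argument}. Put $\tau(u,f)=t^{\mu\nu}u_\mu u_\nu$. By the first fundamental theorem for the orthogonal group \cite{Weyl}, $\tau$ is a linear combination of complete contractions. Let a contraction contain $p_0$, $p_1$, $p_2$ factors of $f$ with no, one and two indices $\rho$. Then
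\begin{equation}
p_0+p_1+p_2=p\,,\qquad 2p_0+3p_1+4p_2=2m\,.
\end{equation}
So $p\leq m$, and the number of contracted index pairs is
\begin{equation}
\half(4p_0+3p_1+2p_2+2)=3p-m+1\,.
\end{equation}

If $p=m$, then $t$ depends on $f_{\mu\nu\kappa\lambda}$ alone. This tensor takes arbitrary values already when only $h_0$ is nonzero. Thus $T|_0=0$ implies $t=0$.

If $p<m$, every contraction contains a factor with an index $\rho$, and the number of pairs is at most $2m-2\leq d-4$. Complexify the tangent space and write it as the orthogonal sum of a $(d-2)$-dimensional subspace $\WW$ and a plane with null basis $e_\pm$. Take any covector $u$ supported on $\WW$ and any curvature tensor $\bar f$ on $\WW\oplus\mathbb Ce_\rho$. Let $f$ be the pull-back of $\bar f$ by the linear map that is the identity on $\WW$ and sends
\begin{equation}
e_+\mapsto e_\rho\,,\qquad e_-\mapsto0\,,\qquad e_\rho\mapsto0\,.
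\end{equation}
This $f$ has no components with an index $\rho$, so $\tau(u,f)=0$.

Now apply \eqref{shear} with $v=e_+$. The new tensor $f'$ coincides with $\bar f$ on $\WW\oplus\mathbb Ce_\rho$, and it still vanishes on $e_-$. Hence the part $e_+\otimes e_-+e_-\otimes e_+$ of the inverse metric drops out of every contraction. It follows that $0=\tau(u,f')$ equals the same combination of contractions evaluated on $(u,\bar f)$ in dimension $d-2$.

So this combination vanishes identically in dimension $d-2$. By the second fundamental theorem \cite{Weyl}, the pairings of $2N$ indices are linearly independent in any dimension not less than $N$. After polarization, it follows that a combination of contractions with at most $d-2$ pairs that vanishes in dimension $d-2$ vanishes in every dimension. Thus $t=0$ in this case too.

Both cases contradict the choice of $t$. This proves the Lemma and completes the proof of Statement 3.

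\end{document}
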